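\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\newcommand{\smax}{\overline{s}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{A Short Proof of the Tight Stability Bound\\
for Matchings with Budget Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper revisits two-sided matching in which hospitals pay doctors out of
fixed budgets. Kawase and Iwasaki proved that, if no wage exceeds a fraction
$\smax$ of the budget, then deferred acceptance finds a matching that no
hospital can improve on by a factor of more than $1/(1-\smax)$, and that this
factor is optimal for $\smax>1/2$. We give a short, self-contained proof of both
statements. For optimality, we build a market from identical paths attached to
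one hospital, so that a single inequality replaces the original inductions and
limit computations. For the guarantee, we compare the outcome with a deviation
by putting a price on the budget. The first argument also gives the lower bound
$1+1/\lfloor 1/\smax\rfloor$ for $\smax\le 1/2$, where the original paper has
none.
\end{abstract}

\section{Introduction}

This paper concerns one-to-many matching between doctors and hospitals, where
each hospital has an additive utility and a limit on its total wages. Such a
market need not have a stable matching. It is then natural to ask for an
\emph{$\alpha$-stable} matching: one in which no hospital can multiply its
utility by more than $\alpha$ by hiring doctors who are willing to come.

Let $\smax<1$ bound the ratio of a wage to the budget. The main theorem of
Kawase and Iwasaki~\cite{KI18} determines the best factor $\alpha$ and has two
halves. A variant of deferred acceptance (DA) finds a
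$\frac{1}{1-\smax}$-stable matching in near-linear time (their Theorem~4), and no
smaller factor can be guaranteed if $\smax>1/2$ (their Theorem~2).

Most of the work lies in the second half. In the market of~\cite{KI18}, a doctor
who is turned down may move to any of a long series of auxiliary hospitals. The
analysis has three cases. Two of them need an induction along that series, and
each ends with its own limit computation. A later paper by the same
authors~\cite{KI19} gives a general criterion for nonexistence, but the bound
derived from it for a single budget is only $\frac{1}{2(1-\smax)}$
(Theorems~8 and~10 there). We know of no other proof of the tight bound.

We reprove both halves without using any earlier result. For the lower bound, we
give a market in which each doctor has at most three contracts, all with
different hospitals. One integer $t$ then controls both what the main hospital
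holds and what it could obtain. For the upper bound, we analyze the mechanism
of~\cite{KI18} directly, without sequential choice functions or an induction on
sorted prefixes. As a by-product, we obtain a lower bound for $\smax\le 1/2$,
a range left open in~\cite{KI18}. Table~\ref{tab:summary} lists the bounds.

\begin{table}[htb]
\centering
\caption{Bounds on the best stability factor. The starred entry is new; the
others form the main theorem of~\cite{KI18}.}\label{tab:summary}
\smallskip
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}\hline
\textbf{Wages} & \textbf{Lower bound} & \textbf{Upper bound}\\\hline
$1/2<\smax<1$ & $1/(1-\smax)$ (Thm.~\ref{thm:lower})
              & $1/(1-\smax)$ (Thm.~\ref{thm:upper})\\\hline
$0<\smax\le 1/2$ & $1+1/\lfloor 1/\smax\rfloor$ (Thm.~\ref{thm:small})$^*$
              & $1/(1-\smax)$ (Thm.~\ref{thm:upper})\\\hline
\end{tabular}
\end{table}

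Several ingredients are borrowed. The proof of Theorem~2 in~\cite{KI18} already
sets one large contract against many small ones of linearly increasing utility,
with the same threshold $\ell$ as below. This resembles the adversaries for the
online removable knapsack problem, e.g., that of Iwama and Zhang~\cite{IZ10}.
Our path is essentially a gadget from the NP-hardness proof in the full version
of~\cite{KI18} (Theorem~1 there). What we add is to run $\ell$ independent paths
in parallel and to make the large contract worth exactly as much as the best
small one. These two choices yield inequality~\eqref{eq:key}, which does the work
of all three original cases. The price in the upper bound is the classical
critical ratio of the fractional knapsack problem~\cite{Dan57}.

\section{Model}

We use the model of~\cite{KI18}, which builds on matching with
contracts~\cite{HM05}. A \emph{market} has finite sets of doctors, hospitals, and
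contracts, and the set of contracts is denoted by $X$. Each $x\in X$ joins one
doctor to one hospital and has a \emph{size} $s(x)\in[0,\smax]$ and a
\emph{utility} $u(x)\ge 0$. Functions on contracts extend to sets by summation,
and $Y_h$ denotes the set of contracts in $Y\subseteq X$ that involve hospital
$h$. Each doctor strictly ranks her contracts and the option of staying
unmatched. The contracts ranked above that option are \emph{acceptable}.

A set $M\subseteq X$ is a \emph{matching} if it has at most one contract per
doctor and $s(M_h)\le 1$ for every hospital $h$. Given $M$, a contract is
\emph{available} if it lies in $M$ or its doctor prefers it to her outcome in
$M$, which may be staying unmatched. In particular, a doctor's first choice is
always available.

\begin{definition}[\cite{KI18}, after \cite{Ark09}]
A matching $M$ is \emph{$\alpha$-stable} if $u(Y)\le\alpha\cdot u(M_h)$ for every
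hospital $h$ and every matching $Y\subseteq X_h$ of available contracts.
\end{definition}

The condition weakens as $\alpha$ grows, so it suffices to prove nonexistence for
$\alpha\ge 1$.

\section{Negative Result}\label{sec:negative}

This section shows that the factor $\frac{1}{1-\smax}$ cannot be lowered.

\begin{theorem}[{\cite[Theorem~2]{KI18}}]\label{thm:lower}
Let $1/2<\smax<1$ and $1\le\alpha<\frac{1}{1-\smax}$. Then some market with sizes
at most $\smax$ has no $\alpha$-stable matching.
\end{theorem}

\begin{proof}
For a positive integer $m$, put $\ell=\lfloor(1-\smax)m\rfloor+1$ and $n=m^3$,
so that $\smax+\ell/m>1$. Since $\alpha(1-\smax)<1$, we can fix $m\ge 1/\smax$ so
large that $\alpha\ell\le m-1$.

The market has a main hospital $h$ and a doctor whose only contract $x^*$ is with
$h$, where $s(x^*)=\smax$ and $u(x^*)=n$. It also has $\ell$ disjoint copies of
the path
\[
d_1 - c_1 - d_2 - c_2 - \dots - c_{n-1} - d_n,
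\]
where the $d_i$ are doctors and the $c_i$ are hospitals that we call
\emph{clinics}. All contracts are acceptable, and those of $d_i$ are as follows.
\begin{center}
\begin{tabular}{llcc}
rank   & hospital             & size    & utility\\\hline
top    & $c_{i-1}$ (if $i>1$) & $\smax$ & $1$\\
middle & $h$                  & $1/m$   & $i$\\
bottom & $c_i$ (if $i<n$)     & $\smax$ & $2\alpha$
\end{tabular}
\end{center}

Suppose that $M$ is $\alpha$-stable. On each path, let $d_p$ be the first doctor
who does not work at the clinic on her right; she exists because $d_n$ has no
such clinic. We claim that
\begin{enumerate}
\item[(a)] $d_p$ is the only doctor of the path who works at no clinic;
\item[(b)] the contracts of $d_1,\dots,d_p$ with $h$ are available;
\item[(c)] if $d_p$ is unmatched, then $p=n$.
\end{enumerate}
A clinic has room for only one doctor, as $\smax>1/2$, and it is not empty, as it
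is some doctor's first choice. So exactly one of the $n$ doctors works at no
clinic. This doctor is $d_p$, because the clinic on her left, if any, is taken by
$d_{p-1}$. Thus (a) holds. The doctors before $d_p$ hold their bottom contracts,
and $d_p$ is at $h$ or unmatched, which gives (b). If $d_p$ were unmatched with
$p<n$, then $c_p$ could raise its utility from $1$ to $2\alpha$, which gives (c).

Let $t$ be the largest value of $p$ over the $\ell$ paths. Then
\begin{equation}\label{eq:key}
u(M_h)\le \ell t.
\end{equation}
Indeed, by (a), each path supplies $h$ with at most one contract, of utility at
most $t$. If $h$ also holds $x^*$, then some path supplies nothing, because
$\smax+\ell/m>1$. In that case (c) gives $t=n=u(x^*)$, so $x^*$ just takes that
path's place in the count.

By stability and \eqref{eq:key}, every matching of available contracts at $h$ has
utility at most $\alpha\ell t\le(m-1)t$. Applied to $\{x^*\}$, this gives
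$m^3\le(m-1)t$, and hence $t>m^2$. On a path with $p=t$, the $m$ contracts of
$d_{t-m+1},\dots,d_t$ with $h$ are available by (b). Their total size is $1$, and
their utility exceeds
\[
m(t-m)=mt-m^2>(m-1)t,
\]
a contradiction.
\end{proof}

\section{Approximately Stable Mechanism}

This section shows that the factor $\frac{1}{1-\smax}$ is attained. The
\emph{density} of a contract $x$ is $u(x)/s(x)$, taken to be $+\infty$ if
$s(x)=0$. Algorithm~\ref{alg:da} is DA~\cite{GS62} with rejections in order of
density. It is the mechanism of~\cite{KI18} (Algorithms~1 and~2 there), except
that we allow ties to be broken arbitrarily.

\begin{algorithm}[htb]
\caption{DA by density}\label{alg:da}
$M\leftarrow\emptyset$\;
\While{some unmatched doctor has an acceptable contract not yet proposed}{
  she proposes her best such contract $x$; let $h$ be its hospital\;
  $M\leftarrow M\cup\{x\}$\;
  \While{$s(M_h)>1$}{
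    $h$ rejects a contract of least density in $M_h$, which leaves $M$\;
  }
}
\Return $M$\;
\end{algorithm}

\begin{theorem}[{\cite[Theorem~4]{KI18}}]\label{thm:upper}
In every market with sizes at most $\smax<1$, Algorithm~\ref{alg:da} returns a
$\frac{1}{1-\smax}$-stable matching, and it can be run in $O(|X|\log|X|)$ time.
\end{theorem}

\begin{proof}
Each contract enters and leaves $M$ at most once. A queue of unmatched doctors,
together with a heap and a running total of sizes for each hospital, thus gives
the time bound. The output $M$ is a matching. Since doctors propose in order of
preference, every available contract has been proposed, so it is either in $M$ or
was rejected.

Fix a hospital $h$ and a matching $Y\subseteq X_h$ of available contracts. If $h$
rejected nothing, then $Y\subseteq M_h$ and we are done. Otherwise, let the
\emph{price} $\rho$ be the highest density that $h$ rejected. It is finite,
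because a set that exceeds the budget contains a contract of positive size.
Define the \emph{surplus} $\sigma(x)=\max\{u(x)-\rho s(x),0\}$. Contracts
rejected by $h$ have no surplus, so
\[
u(Y)\le\rho s(Y)+\sigma(Y)\le\rho+\sigma(M_h).
\]
Let $G$ be the set held by $h$ just after its last rejection at density $\rho$.
Then $s(G)>1-\smax$. All members of $G$ have density at least $\rho$, so none is
rejected later, and $G\subseteq M_h$. As $u=\rho s+\sigma$ on $G$ and
$u\ge\sigma$ everywhere,
\[
u(M_h)\ge\rho s(G)+\sigma(M_h)
\ge(1-\smax)\bigl(\rho+\sigma(M_h)\bigr)\ge(1-\smax)\,u(Y).\qedhere
\]
\end{proof}

This completes the proof of the main theorem.

\section{Small Wages}

We now turn to the case $\smax\le 1/2$, in which a clinic has room for several
doctors. The argument of Section~\ref{sec:negative} still gives a bound if we
replace the paths by trees.

\begin{theorem}\label{thm:small}
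Let $0<\smax\le 1/2$, $k=\lfloor 1/\smax\rfloor$, and $1\le\alpha<1+1/k$. Then
some market with sizes at most $\smax$ has no $\alpha$-stable matching.
\end{theorem}

\begin{proof}
Since $\smax>1/(k+1)$, we have $\alpha<\frac{1}{1-\smax}$. Take $m$, $\ell$, $n$,
$h$, and $x^*$ as in the proof of Theorem~\ref{thm:lower}. Replace each path by a
complete $k$-ary tree of doctors with levels $1,\dots,n$, the root being at level
$1$. Each non-leaf doctor $d$ has a clinic $c(d)$ of her own. A doctor at level
$i$ ranks her parent's clinic (size $\smax$, utility $1$), then $h$ (size $1/m$,
utility $i$), then her own clinic (size $\smax$, utility $2$), omitting clinics
that do not exist. All contracts are acceptable, and a clinic has room for
exactly $k$ doctors.

Suppose that $M$ is $\alpha$-stable, and let $d$ be a non-leaf doctor. If $d$ is
unmatched or works at $c(d)$, then she and $k-1$ of her children offer $c(d)$ a
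utility of $k+1>\alpha k$. So $c(d)$ has utility more than $k$, which forces it
to employ $d$ and $k-1$ children. In particular, $d$ is not unmatched. If $d$
works elsewhere, then $c(d)$ employs all $k$ children, because $k>\alpha(k-1)$.
Hence every clinic is full. A tree with $q$ clinics has $kq+1$ doctors, so
exactly one of them works at no clinic.

Let $d_1$ be the root. As long as $d_i$ works at $c(d_i)$, let $d_{i+1}$ be her
unique child who does not work there. This walk stops at a doctor $d_p$ of level
$p$ who works at no clinic, and $d_1,\dots,d_{p-1}$ hold their bottom contracts.
Only leaves can be unmatched, so (a), (b), and (c) hold for every tree. The last
two paragraphs of the proof of Theorem~\ref{thm:lower} use nothing else about the
clinics, and they give the same contradiction.
\end{proof}

\section{Conclusion}

We proved the tight stability factor $\frac{1}{1-\smax}$ of Kawase and Iwasaki by
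a counting argument on parallel paths and a price argument for DA. For
$\smax\le 1/2$, Theorems~\ref{thm:upper} and~\ref{thm:small} place the best
factor between $1+\smax$ and $1+\smax+2\smax^{\,2}$. We have not determined its
exact value in that range.

\end{document}
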